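\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Lo}{Lo}

\title{Sharp bounds for the greatest prime factor of sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P(n)$ be the greatest prime factor of $n$. For sets of integers $A,B\subset[1,N]$ with $\sqrt{|A||B|}\geq N^{5/6}$, we prove that
\[
\max_{a\in A,\ b\in B}P(a+b)\gg\sqrt{|A||B|}.
\]
This removes the logarithmic losses from a 1986 theorem of S\'ark\"ozy and Stewart, and is best possible. When $A=B$ has density at least $\exp(-(\log N)^{o(1)})$, we also find the sharp constant: the maximum is at least $(2-o(1))|A|$. The proof rests on an inverse theorem for Gallagher's larger sieve, the Circle Method, and a theorem of Green and Walker.
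\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ and $B$ be sets of integers in $[1,N]$, and let $P(n)$ be the greatest prime factor of $n$. Set
\[
P(A,B)=\max\{P(a+b): a\in A,\ b\in B,\ a\neq b\},\qquad T=\sqrt{|A||B|}.
\]
How small can $P(A,B)$ be, given the sizes of the two sets? Taking $A=B=\{1,\dots,T\}$ gives $P(A,B)<2T$. We show that for large sets, no example does better by more than a constant.

\begin{theorem}\label{t:two}
There is an absolute constant $c>0$ such that for all $N\geq2$, and all $A,B\subset[1,N]$ with $T\geq N^{5/6}$, we have
\[
P(A,B)\geq c\sqrt{|A||B|}.
\]
\end{theorem}

The bound is attained, up to a constant, by sets of very different sizes. Let $W=\operatorname{lcm}(1,\dots,D)$, let $H$ be a large integer, and take
\begin{equation}\label{e:example}
A=\{Wx/d: 1\leq x\leq DH,\ 1\leq d\leq D\},\qquad B=\{Wk:1\leq k\leq H\}.
\end{equation}
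Then $|A|\asymp D^2H$ and $|B|=H$. Each sum equals $(W/d)(x+dk)$, so $P(A,B)\leq 2DH\ll T$.

For a single set that is not too sparse, our second theorem identifies the best constant.

\begin{theorem}\label{t:one}
For each $\epsilon>0$ there are $c>0$ and $N_0$ with this property. If $N\geq N_0$, and $A\subset[1,N]$ has $|A|\geq N\exp(-(\log N)^c)$, then
\[
P(A,A)\geq(2-\epsilon)|A|.
\]
\end{theorem}

Thus, for $N\exp(-(\log N)^{o(1)})\leq y\leq 2N$, the largest subset of $[1,N]$ whose pairwise sums have no prime factor above $y$ has $(\frac12+o(1))y$ elements. We do not obtain the constant $2$ for two different sets, nor in the whole range of Theorem~\ref{t:two}.

The study of prime factors of sums begins with Erd\H os and Tur\'an \cite{ET}, whose theorem was extended to two sets by Gy\H ory, Stewart and Tijdeman \cite{GST}. The results for large sets, in which $a=b$ is allowed, are as follows. Balog and S\'ark\"ozy \cite{BS} used the large sieve to find a sum with $P(a+b)\gg T/\log N$, provided $T>10\sqrt N\log N$. S\'ark\"ozy and Stewart \cite{SS} used the Circle Method to obtain, for $T>N^{5/6+\epsilon}$,
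\[
P(a+b)\gg_\epsilon \frac{T}{\log R\,\log\log R},\qquad R=\frac{3N}{T}.
\]
Ruzsa \cite{R} proved bounds in terms of the smaller set. In particular, he found a sum with $P(a+b)>(2/e-\epsilon)\min(|A|,|B|)$ when both sets have at least $C_\epsilon\sqrt N$ elements. This gives the right order when $|A|\asymp|B|$. Theorem~\ref{t:two} removes the loss throughout the range of \cite{SS}, with no condition on $|A|/|B|$. Theorem~\ref{t:one} raises $2/e$ to the optimal value $2$, for one set in the stated range.

\smallskip
We start from Chebyshev's identity for $\log(a+b)$, and divide the prime powers into High and Low moduli. The High moduli are controlled in $\ell^2$, by Wolke's large sieve for primes \cite{W}. That inequality loses a double logarithm, so it does not finish the proof. It does show that a counterexample nearly attains equality in Gallagher's larger sieve \cite{G} on the Low moduli. We prove an inverse theorem for this situation: as in \eqref{e:example}, the sets are dense in progressions to a single modulus $W$. Inverse questions for sieves, at the square root threshold, are studied by Green and Harper \cite{GH}.

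The loss from the High moduli is just small enough that the $W$-trick of Green \cite{Gr} applies to pairs of these progressions. What remains is an extremal problem on $\mathbb R\times\Z/W\Z$, in which there are no error terms. We solve it by symmetrization, followed by a theorem of Green and Walker \cite{GW} for two sets, and by Blichfeldt's principle for one set.

\section{Notation}

We write $X\ll Y$, or $X=O(Y)$, if $|X|\leq CY$ for a constant $C$, which is absolute unless we say otherwise. The integer $N$ is large. We use $\Lambda$ for the von Mangoldt function and $e(x)=e^{2\pi ix}$, and set
\[
\cL(x)=\log\log(100+x),\qquad M=N^{0.17}.
\]
A prime power is \emph{Low} if it is at most $M$, and \emph{High} otherwise.

In probabilities and expectations, $a,a'\in A$ and $b,b'\in B$ are uniform and independent. Put
\[
\mu_q^A(n)=\PP(a\equiv n\bmod q),\qquad \kappa_q=\kappa_q(A)=\sum_{n\bmod q}\mu^A_q(n)^2\geq \frac1q ,
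\]
and define
\begin{align*}
\cE(A)&=\sum_{q\leq M}\Lambda(q)\bigl(\kappa_q(A)-1/q\bigr),\\
\Lo(A,B)&=\sum_{q\leq M}\Lambda(q)\bigl(\PP(q\mid a+b)-1/q\bigr),\\
\Delta(A,B)&=\sum_{q\leq M}\Lambda(q)\sum_{n\bmod q}\bigl(\mu^A_q(n)-\mu^B_q(-n)\bigr)^2 .
\end{align*}
These are a squared norm, an inner product and a squared distance, formed from the vectors $\mu_q^A(n)-1/q$ and $\mu_q^B(-n)-1/q$. Hence
\begin{equation}\label{e:polar}
2\Lo(A,B)=\cE(A)+\cE(B)-\Delta(A,B),\qquad
\bigl(\sqrt{\cE(A)}-\sqrt{\cE(B)}\bigr)^2\leq\Delta(A,B).
\end{equation}
We use the larger sieve in this form. If $|A|\geq M$, then
\begin{equation}\label{e:larger}
\cE(A)\leq \E\log\max(a,a')-\log|A|+O(1)\leq\log(N/|A|)+O(1).
\end{equation}
To see this, extend the sum defining $\cE(A)$ to $q\leq|A|$. Then use $\sum_{q\mid a-a'}\Lambda(q)=\log|a-a'|$ for $a\neq a'$, and the estimates of Chebyshev and Mertens. The same identity gives
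\begin{equation}\label{e:point}
\sum_{q\leq M}\Lambda(q)\mu^A_q(n)\ll\log N,\qquad 1\leq n\leq N.
\end{equation}

Shannon entropy, with natural logarithms, is written $\mathbf H$. We use its subadditivity, Pinsker's inequality, and Gibbs' inequality $\mathbf H(X)\leq\E f(X)+\log\sum_xe^{-f(x)}$. The large sieve and the Brun--Titchmarsh inequality can be found in \cite{MV}.

\section{Approximations of the Primes}

The next lemma is a form of the $W$-trick. Our modulus is beyond the Siegel--Walfisz range, so we must keep the exceptional character.

\begin{lemma}\label{l:primes}
Let $Q$ be sufficiently large. Let $d\leq\exp((\log L)^{1/3})$ be divisible by $8$ and by all primes up to $Q$. Let $1\leq t\leq 2d$ with $(t,d)=1$. If $U,V\subset[0,L)$ are sets of integers with $|U|,|V|\geq Q^{-1/4}L$, then $t+d(u+v)$ is prime for at least $L^{3/2}$ pairs $(u,v)\in U\times V$.
\end{lemma}

\begin{proof}
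The hypotheses force $Q\ll(\log L)^{1/3}$, so $L$ is large. Let $\vartheta(n)=\log n$ for prime $n$, and $\vartheta(n)=0$ otherwise. Page's theorem \cite[Ch.~14, 20]{D} says that for $m\leq e^{\sqrt{\log L}}$, $(s,m)=1$ and $1\leq x\leq 4dL$,
\[
\sum_{\substack{n\leq x\\ n\equiv s\bmod m}}\vartheta(n)
=\frac1{\phi(m)}\int_1^x\bigl(1-\mathbf 1_{q_1\mid m}\chi(s)z^{\beta-1}\bigr)\,dz+O\bigl(Le^{-c\sqrt{\log L}}\bigr).
\]
Here $\chi$ is a real primitive character of modulus $q_1$, independent of $m$, and $1/2<\beta<1$ with $1-\beta\gg1/q_1$. If there is no exceptional character, all terms involving $\chi$ are omitted. The odd part of $q_1$ is square-free, and $16\nmid q_1$.

For $1\leq k\leq 2L$, set
\[
\nu(k)=\frac{\phi(d)}d\vartheta(t+dk),\qquad w(k)=1-\mathbf 1_{q_1\mid d}\chi(t)(t+dk)^{\beta-1},
\]
and extend both functions by zero. On $[1,2L]$ the function $w$ is monotone. With $w_0=w(L)$, we have $w_0\gg1/d$, $0\leq w\ll w_0$, and $w\gg w_0$ on $[\sqrt L,2L]$. Writing $\widehat\nu(\xi)=\sum_k\nu(k)e(k\xi)$, we claim that
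\begin{equation}\label{e:approx}
\sup_\xi|\widehat\nu(\xi)-\widehat w(\xi)|\ll Q^{-1/3}w_0L.
\end{equation}
Let $Z=\exp((\log L)^{0.4})$. Errors of size $O(LZ^{-1/3})$ are acceptable in \eqref{e:approx}. Also, $\widehat w(\xi)\ll L/Z$ when $\xi$ is at distance more than $Z/L$ from $\Z$.

Suppose first that $\xi=h/q+\eta$, with $(h,q)=1$, $q\leq Z$ and $|\eta|\leq Z/L$. Split $k$ into classes modulo $q$, apply Page's theorem with $m=dq$, and sum by parts. This gives
\[
\widehat\nu(\xi)=\frac{\phi(d)}{\phi(dq)}\sum_{1\leq k\leq 2L}\bigl(G_0-G_1(t+dk)^{\beta-1}\bigr)e(k\eta)+O(L/Z),
\]
where
\[
G_0=\sum_{\substack{i\bmod q\\ (t+di,q)=1}}e(hi/q),\qquad
G_1=\mathbf 1_{q_1\mid dq}\sum_{\substack{i\bmod q\\ (t+di,q)=1}}\chi(t+di)e(hi/q).
\]
For $q=1$ the main term is $\widehat w(\xi)$. Let $q>1$. Since $8\mid d$, the coefficients of $e(hi/q)$ depend only on $i$ modulo the primes that divide $q$ and not $d$. So $G_0=G_1=0$ unless $q$ is square-free and prime to $d$. In that case $q>Q$, and the Gauss sums satisfy $|G_0|,|G_1|\leq\sqrt q$. If $q_1\mid d$ then $G_1=\chi(t)G_0$, and otherwise $w_0=1$. Either way, the main term is $\ll w_0L\sqrt q/\phi(q)\ll Q^{-1/3}w_0L$.

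For any other $\xi$, detect the congruence $n\equiv t\bmod d$ with additive characters. Then $|\widehat\nu(\xi)|$ is at most the largest of the sums $|\sum_{t<n\leq t+2dL}\vartheta(n)e(n\alpha)|$, with $\alpha=(\xi+j)/d$ and $j\in\Z$. By Dirichlet's theorem there is a reduced fraction $h/q$ with $q\leq dL/Z$ and $|\alpha-h/q|\leq Z/(qdL)$. We must have $q>Z$, or $\xi$ would fall under the first case. Vinogradov's estimate \cite[Ch.~25]{D} bounds such a sum, of length $x$, by $O((xq^{-1/2}+x^{4/5}+(xq)^{1/2})\log^4x)$. Here that is $O(LZ^{-1/3})$. This proves \eqref{e:approx}.

By Parseval's identity,
\[
\sum_{u\in U,\,v\in V}\nu(u+v)=\sum_{u\in U,\,v\in V}w(u+v)+O\bigl(Q^{-1/3}w_0L\sqrt{|U||V|}\bigr)\gg w_0|U||V|.
\]
The right side is $L^{2-o(1)}$, and $\nu\ll\log L$. The lemma follows.
\end{proof}

\section{Properties of the High and Low Moduli}

\subsection{The High Moduli}

The following inequality is essentially Wolke's \cite{W}. We give the proof, since we need the loss to depend on $N/X$ rather than on $X$.

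\begin{lemma}\label{l:wolke}
For $N^{3/4}\leq X\leq 2N$ and complex numbers $f(n)$,
\[
\sum_{X/2<p\leq X}\sum_{h=1}^{p-1}\Bigl|\sum_{n=1}^Nf(n)e(nh/p)\Bigr|^2\ll\frac{X^2\cL(N/X)}{\log N}\sum_{n=1}^N|f(n)|^2 .
\]
\end{lemma}

\begin{proof}
Put $K=X^2\cL(N/X)/(N\log N)$. It suffices to show that $O(K)$ of the fractions $h/p$ lie within $1/N$ of any real $\theta$. They then split into $O(K)$ sets that are $1/N$-separated, and the large sieve applies to each.

Write $\theta=s/q+\eta$ with $(s,q)=1$, $q\leq\sqrt N$ and $|\eta|\leq1/(q\sqrt N)$. Set $\gamma=|\eta|+1/N$ and $J=Xq\gamma$. If $|h/p-\theta|\leq1/N$, then $j=hq-sp$ satisfies
\[
0<|j|\leq J,\qquad (j,q)=1,\qquad |j-pq\eta|\leq Xq/N.
\]
The pair $(j,p)$ determines $h$. Each $j$ confines $p$ to one class modulo $q$, and to an interval of length $4X/(N\gamma)\geq qN^{1/4}$. By Brun--Titchmarsh, there are $O(X/(N\gamma\phi(q)\log N))$ such primes.

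If $q\leq(N/X)^2$, there are at most $2J$ values of $j$, and $q/\phi(q)\ll\cL(N/X)$. Otherwise $J\geq\sqrt q$, and M\"obius inversion shows that there are $O(J\phi(q)/q)$ values of $j$. In both cases the total is $O(K)$.
\end{proof}

\begin{lemma}\label{l:high}
Let $A,B\subset[1,N]$ with $T\geq N^{0.831}$. If $P(A,B)\leq y$, where $y\geq N^{3/4}$, then
\[
\E\log(a+b)\leq\log y+\Lo(A,B)+O\Bigl(1+\frac yT\cL(N/y)\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume $y\leq 2N$. Chebyshev's identity reads
\[
\E\log(a+b)=\sum_{q\leq 2N}\Lambda(q)\PP(q\mid a+b).
\]
Primes above $y$ occur only when $a=b$, and contribute $O((\log N)/T)$. Since $\PP(q\mid a+b)\leq 3N/(qT)$, the proper prime powers above $N^{3/4}$ contribute $O(N^{5/8}/T)$.

For the remaining $q$, write $\widehat A(\xi)=\E e(a\xi)$, and likewise for $B$, so that
\[
\PP(q\mid a+b)=\frac1q+\frac1q\sum_{h=1}^{q-1}\widehat A(h/q)\widehat B(h/q).
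\]
The terms $1/q$ contribute at most $\log y+O(1)$. The second terms, for Low $q$, give $\Lo(A,B)$. Divide the High $q$ into ranges $(X/2,X]$, in each of which the fractions $h/q$ are distinct. For $q\leq N^{3/4}$, Cauchy--Schwarz and the large sieve bound the contribution of a range by $O((N+X^2)(\log X)/(XT))$. These bounds sum to $O(1)$, since $MT\geq N^{1.001}$. For the primes in $(N^{3/4},y]$, Lemma~\ref{l:wolke} gives the bound $O(X\cL(N/X)/T)$ for each range. These sum to $O(y\cL(N/y)/T)$.
\end{proof}

\subsection{The Low Moduli}

Fix $A$, and write $\mu_q=\mu_q^A$. Call a Low prime power $q$ \emph{heavy} if $\mu_q(n)>0.99$ for some $n$. Let $W=W_A$ be the least common multiple of the heavy prime powers. A prime power is heavy exactly when it divides $W$. The popular classes are compatible, and define one class $r_A$ modulo $W$.

For a Low prime power $q\nmid W$, put $q'=q/(q,W)$. The map $q\mapsto q'$ is injective. Set
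\[
\tilde\mu_q=\frac{\mu_{(q,W)}}{q'},\qquad \tilde\kappa_q=\frac{\kappa_{(q,W)}}{q'},\qquad\text{so that}\qquad \frac1q\leq\tilde\kappa_q\leq\min\Bigl(\kappa_q,\frac1{q'}\Bigr).
\]
Define
\begin{align*}
\cR(A)&=\sum_{q\leq M,\ q\nmid W}\Lambda(q)(\kappa_q-\tilde\kappa_q),\\
D(A)&=\E\log\frac{N/W}{|A\cap(a+W\Z)|}=\log\frac N{W|A|}+\mathbf H(a\bmod W).
\end{align*}
The first is the part of $\cE(A)$ that is not explained by $a\bmod W$. The second measures how sparse $A$ is inside its progressions. Both are small if \eqref{e:larger} is nearly an equality.

\begin{proposition}\label{p:inverse}
Let $A\subset[1,N]$ with $|A|\geq N^{0.832}$. Suppose that $\cE(A)\geq\log(N/|A|)-\delta$, where $\delta\geq\log\log\log N$. Then $W\leq N^{0.18}$, and
\[
D(A)+\cR(A)\ll\delta,\qquad \E\log\frac W{(W,a-r_A)}\ll\delta+(\log N)^{1/5}.
\]
\end{proposition}

The bound on $W$ needs only the size of $A$. By \eqref{e:larger},
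\[
0.98\log W-O(\log\log 3W)\leq\sum_{q\mid W}\Lambda(q)(\kappa_q-1/q)\leq\cE(A)\leq0.168\log N+O(1).
\]
In particular $D(A)\geq-1$, and $\cR(A)\leq\cE(A)\leq\log N$. For the other two bounds, we need two lemmas. A bar denotes the mean of a periodic function.

\begin{lemma}\label{l:count}
Let $L\geq N^{0.82}$ be an integer, and let $U\subset[0,L)$ be a set of $e^{-D}L$ integers, with $D\leq0.17\log N$. For each prime power $m\leq M$, let $z_m:\Z\to[0,1]$ have period $m$. Assume that $\sum_m\Lambda(m)z_m\ll\log N$ on $U$. Let $0.3\leq\sigma\leq1$, and assume that $\Sigma=\sum_mm^\sigma\bar z_m\leq0.01\log N$. Then
\[
\E_{k\in U}\sum_m\Lambda(m)z_m(k)\leq\frac{D+\Sigma}\sigma+O(1).
\]
\end{lemma}

\begin{proof}
Choose $k\in U$ uniformly, and then mark each $m$ independently with probability $z_m(k)$. Let $\zeta$ be the sum of $\Lambda(m)$ over the marked $m$. We must bound $\E\zeta$, and we know that $\E\zeta^2\ll\log^2N$.

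Let $0<x\leq x_0=0.65\log N$. If $\zeta\geq x$, the marked numbers have least common multiple at least $e^x$. So some pairwise coprime marked numbers $m_1,\dots,m_j$ have product in $[e^x,e^xM]$. This product is at most $L$. By the Chinese Remainder Theorem, a given such collection is marked with probability at most $2e^D\prod_i\bar z_{m_i}$. Rankin's trick now gives
\[
\PP(\zeta\geq x)\leq 2e^{D-\sigma x}\prod_m(1+m^\sigma\bar z_m)\leq 2e^{D+\Sigma-\sigma x}.
\]
Integrating, $\E\min(\zeta,x_0)\leq(D+\Sigma)/\sigma+O(1)$. Also $\PP(\zeta\geq x_0)\leq 2N^{-0.015}$, so by Cauchy--Schwarz that event contributes $O(1)$ to $\E\zeta$.
\end{proof}

The next lemma says that, once the heavy moduli are removed, the larger sieve can be improved by a constant factor.

\begin{lemma}\label{l:gain}
If $|A|\geq N^{0.832}$, then $\cR(A)\leq0.997D(A)+O(1)$.
\end{lemma}

\begin{proof}
We have $\cR(A)=\E G(a)$, where
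\[
G=\sum_{q\leq M,\ q\nmid W}\Lambda(q)(\mu_q-\tilde\mu_q).
\]
Let $L=\lceil N/W\rceil\geq N^{0.82}$. Fix a class $1\leq r\leq W$ that meets $A$. Put $U=\{k:r+Wk\in A\}\subset[0,L)$ and $D=\log(L/|U|)$. The classes with $D>0.17\log N$ contain at most $2N^{0.83}$ elements of $A$ in all. By \eqref{e:point}, they contribute at most $O(1)$ to $\E G(a)$. So assume that $D\leq0.17\log N$.

The function $k\mapsto\mu_q(r+Wk)$ has period $q'$ and mean $\tilde\mu_q(r)\leq1/q'$. Its values are at most $0.99$. With $\tau=10^{-4}$, write it as $f_q+g_q+h_q$, where
\begin{itemize}
\item $f_q$ keeps the values that are at least $\tau$;
\item $h_q$ keeps the values below $\min(\tau,q'^{-2/3})$ if $q'$ is prime, and is zero otherwise;
\item $g_q$ keeps the remaining values.
\end{itemize}

Apply Lemma~\ref{l:count} twice: to $z_{q'}=f_q/0.99$ with $\sigma=0.995$, and to $z_{q'}=g_q/\tau$ with $\sigma=0.3$. All other $z_m$ are zero, and the pointwise hypothesis is \eqref{e:point}. We have $\bar f_q\leq\kappa_q/(\tau q')$. We also have $\bar g_q\leq q'^{-1/3}\kappa_q$ for prime $q'$, and $\bar g_q\leq1/q'$ always. The sum of $m^{-0.7}$ over proper prime powers converges. So in both applications,
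\[
\Sigma\ll1+\sum_qq'^{-0.005}\kappa_q .
\]
For $q'$ below a large constant, use $\kappa_q\leq1$. For the others, use $\kappa_q\leq(\kappa_q-\tilde\kappa_q)+1/q'$. This gives $\Sigma\leq\tau\cR(A)+O(1)\leq0.01\log N$. Therefore
\begin{equation}\label{e:fg}
\E_{k\in U}\sum_q\Lambda(q)(f_q+g_q)(k)\leq\Bigl(\frac{0.99}{0.995}+\frac\tau{0.3}\Bigr)\bigl(D+\tau\cR(A)\bigr)+O(1).
\end{equation}

We treat $h_q$ by moments. For $X=M2^{-i}\geq2$ with $i\geq0$, let
\[
S_X=\sum_{X/2<q'\leq X}\Lambda(q)(h_q-\bar h_q).
\]
Let $j$ be the least positive integer with $e^{D/2j}\leq X^{0.32}$, so that $j\ll1+D$. The integer $j_0=\lfloor0.41\log N/\log X\rfloor$ is at least $2$. Hence
\[
0.64j_0\log X\geq0.64\cdot\tfrac23\cdot0.41\log N>D.
\]
It follows that $j\leq j_0$ and $X^{2j}\leq L$.

The weights $\frac1{2L}\bigl(\frac{\sin(\pi k/2L)}{\pi k/2L}\bigr)^2$ are $\gg1/L$ on $[0,L)$. By Poisson summation they form a probability measure on $\Z$, which is exactly uniform modulo each integer up to $L$. Under this measure, the $2j$th moment of $S_X$ is the same as if its summands were independent. The summands have mean zero and size $O(X^{-2/3}\log X)$, and their variances sum to $O(X^{-2/3}\log^2X)$. By Bernstein's inequality, the $L^{2j}$ norm of $S_X$ is $O(jX^{-1/3}\log X)$. H\"older's inequality then gives
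\[
\E_{k\in U}|S_X(k)|\ll e^{D/2j}jX^{-1/3}\log X\ll(1+D)X^{-0.01}.
\]
Sum this over $X$ above a large constant, and bound the other terms trivially. As $\bar h_q\leq\tilde\mu_q(r)$, we get
\[
\E_{k\in U}\sum_q\Lambda(q)\bigl(h_q(k)-\tilde\mu_q(r)\bigr)\leq\tau D+O(1).
\]
Add \eqref{e:fg} and average over the classes, weighted by their shares of $A$. The result is $\cR(A)\leq0.996(D(A)+\tau\cR(A))+O(1)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:inverse}]
If $q$ is prime to $W$, then $\tilde\kappa_q=1/q$. If $p^E\parallel W$, then $\tilde\kappa_{p^{E+j}}\leq p^{-j}$, and
\[
\sum_{j\geq1}(p^{-j}-p^{-E-j})=\sum_{i=1}^Ep^{-i}.
\]
It follows that $\cE(A)\leq\cR(A)+\sum_{q\mid W}\Lambda(q)\kappa_q$. By the definition of $D(A)$ and subadditivity of entropy,
\begin{equation}\label{e:defect}
\delta\geq\log\frac N{|A|}-\cE(A)\geq D(A)-\cR(A)+\sum_{p^E\parallel W}K_p,
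\end{equation}
where
\[
K_p=\log p\sum_{i=1}^E(1-\kappa_{p^i})-\mathbf H(a\bmod p^E).
\]

Fix $p^E\parallel W$, and let $\eta_i=\PP(a\not\equiv r_A\bmod p^i)$. Then $\eta_1\leq\dots\leq\eta_E<0.01$, and $1-\kappa_{p^i}\geq2\eta_i(1-\eta_i)$. Let $\rho_p$ be the logarithm of the order of $a-r_A$ in $\Z/p^E\Z$, so that $\E\rho_p=\log p\sum_i\eta_i$. At most $p^j$ elements have order $p^j$. Gibbs' inequality therefore gives $\mathbf H(a\bmod p^E)\leq\sigma\E\rho_p+O(p^{1-\sigma})$ for $\sigma\geq1.8$. Hence
\[
K_p\geq(2-2\eta_E-\sigma)\E\rho_p-O(p^{1-\sigma}).
\]
Taking $\sigma=1.8$ gives
\begin{equation}\label{e:Kp}
K_p\geq0.18\,\E\rho_p-O(p^{-4/5}).
\end{equation}
We also have $K_p\geq-O(1/p)$. If $\eta_E\leq1/\log p$, this follows on taking $\sigma=2-2\eta_E$. Otherwise $\E\rho_p\geq1$, and it follows from \eqref{e:Kp}.

Now $\sum_{p\mid W}1/p\ll\log\log\log N\leq\delta$. So \eqref{e:defect} and Lemma~\ref{l:gain} give $D(A)+\cR(A)\ll\delta$. Finally, $\sum_p\rho_p=\log(W/(W,a-r_A))$, and $\sum_{p\mid W}p^{-4/5}\ll(\log N)^{1/5}$. Inserting \eqref{e:Kp} in \eqref{e:defect} gives the last estimate.
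\end{proof}

\section{Reduction to a Model}

Give $\mathbb R\times\Z/W\Z$ the product of Lebesgue measure and the uniform probability measure, written $|\cdot|$. A \emph{cell} is a set $I\times\{r\}$, with $I\subset(0,\infty)$ a bounded interval. An integer $n$ belongs to this cell if $n\in I$ and $n\equiv r\bmod W$. Two finite unions of cells $\cA,\cB$ form a \emph{$y$-model} if
\begin{equation}\label{e:model}
u+v\leq y\cdot\gcd(r+s,W)\qquad\text{for all }(u,r)\in\cA,\ (v,s)\in\cB.
\end{equation}

\begin{proposition}\label{p:model}
For each $0<\epsilon<1/10$ there is $c>0$ such that the following holds for all sufficiently large $N$. Let $A,B\subset[1,N]$ have $T\geq N^{5/6}$ and $P(A,B)\leq y$, where
\begin{equation}\label{e:hyp}
N^{3/4}\leq y\leq 2T,\qquad \frac yT\cL(N/y)\leq c\log\log N.
\end{equation}
Then for some $W$ there is a $(1+\epsilon)y$-model with $|\cA|\geq(1-7\epsilon)|A|$ and $|\cB|\geq(1-7\epsilon)|B|$. If $A=B$, we can take $\cA=\cB$.
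\end{proposition}

\begin{proof}
Put $\delta=c\log\log N$. In this proof, implied constants may depend on $\epsilon$ but not on $c$, and $N$ is large in terms of both. The construction treats $A$ and $B$ alike, which gives the last assertion.

\smallskip
\emph{The size of the elements.}
Let $A_+$ and $A_-$ consist of the $\lceil\epsilon|A|\rceil$ largest and smallest elements of $A$, and define $B_\pm$ in the same way. These sets have at least $\epsilon N^{2/3}$ elements. Apply Lemma~\ref{l:high}, \eqref{e:polar} and \eqref{e:larger} to $A_+$ and $B_-$. As $y\leq 2T$, we get
\[
2\E\log(a+b)\leq\E\log\max(a,a')+\E\log\max(b,b')+O(\delta),
\]
with expectations over these subsets. Since $\max(a,a')\leq aa'/\min A_+$, it follows that $\min A_+\leq e^{O(\delta)}\max B_-$. In the same way, $\min B_+\leq e^{O(\delta)}\max A_-$.

Discard $A_\pm$ and $B_\pm$, and replace $N$ by the largest remaining element. This changes $\log\log N$ by $O(1)$. From now on, all notation refers to the new $A$, $B$ and $N$. We have
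\[
A,B\subset[Ne^{-O(\delta)},N],\qquad T\geq\tfrac12N^{5/6},\qquad y\ll T.
\]

\smallskip
\emph{A common modulus.}
Apply Lemma~\ref{l:high} and \eqref{e:polar} again, now to $A$ and $B$. We obtain
\[
\Bigl(\log\frac N{|A|}-\cE(A)\Bigr)+\Bigl(\log\frac N{|B|}-\cE(B)\Bigr)+\Delta(A,B)\leq O(\delta).
\]
Each of the three terms is at least $-O(1)$, by \eqref{e:larger}. So each is $O(\delta)$. By \eqref{e:polar}, $|\cE(A)-\cE(B)|\ll\sqrt{\delta\log N}$, and thus $|A|/|B|=N^{o(1)}$. In particular $|A|,|B|\geq N^{0.832}$, and Proposition~\ref{p:inverse} applies to both sets.

Let $W_0=\operatorname{lcm}(W_A,W_B)$ and $W_*=\gcd(W_A,W_B,r_A+r_B)$. Consider a prime power $q$ dividing $W_A$ but not $W_*$. Then $\mu_q^B(-r_A)\leq0.99$. If $\mu^B_q(-r_A)\leq0.9$, then $q$ contributes $\gg\Lambda(q)$ to $\Delta(A,B)$. Otherwise $q\nmid W_B$, and $q$ contributes at least $(0.81-0.5)\Lambda(q)$ to $\cR(B)$. Hence $\log(W_A/W_*)\ll\delta$, and likewise for $W_B$. Comparing orders in $\Z/W_*\Z$, we find that for all integers $r,s$,
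\begin{equation}\label{e:order}
\frac{W_0}{(W_0,r+s)}\leq e^{O(\delta)}\cdot\frac{W_A}{(W_A,r-r_A)}\cdot\frac{W_B}{(W_B,s-r_B)} .
\end{equation}

\smallskip
\emph{The good cells.}
Let $Q=(\log N)^{1/4}$, $\Pi=\prod_{p\leq Q}p$, and $W_j=W_0\Pi^j$. We use only $j\leq1+\log\log N$, so $4W_j\leq\sqrt N$. Cut $(0,\infty)$ into the intervals $((1+\epsilon)^i,(1+\epsilon)^{i+1}]$, of which $O(\delta)$ meet $A\cup B$. Let $C_j(a)$ be the cell containing $a$ that is formed from one of these intervals and a class modulo $W_j$. Set
\[
D_j(A)=\E\log\frac{N/W_j}{|A\cap C_j(a)|}=\log\frac N{W_j|A|}+\mathbf H(C_j(a)).
\]
The logarithm inside the expectation is always at least $-1$. Also $D_0(A)\leq D(A)+O(\delta)\ll\delta$.

Each cell at level $j$ has $\Pi$ subcells at level $j+1$. The difference $D_j(A)-D_{j+1}(A)$ is the average, over cells, of the relative entropy of the distribution of $A$ among the subcells, with respect to the uniform distribution. It is therefore nonnegative. The same statements hold for $B$. By the pigeonhole principle, as in entropy decrement arguments \cite{T}, there is $j\ll\delta$ for which both differences are at most $\epsilon/100$. For small $c$ we have $j\leq\log\log N$. Take $W=W_j$.

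Call a cell $I\times\{r\}$ at level $j$ \emph{good for $A$} if
\begin{enumerate}
\item it contains at least $(\log N)^{-1/20}N/W$ elements of $A$;
\item more than half of its subcells each contain at least a fraction $1/(2\Pi)$ of these elements;
\item $W_A/(W_A,r-r_A)\leq\exp((\log N)^{1/4})$.
\end{enumerate}
By Markov's inequality, each condition fails for the cells of at most $\epsilon|A|$ elements. For (1), this uses $D_j(A)\ll c\log\log N$ with $c$ small. For (2), relative entropy at most $1/100$ gives total variation distance less than $1/10$, by Pinsker's inequality, and this implies (2). For (3), use Proposition~\ref{p:inverse}.

Let $\cA$ be the union of the cells good for $A$, and define $\cB$ in the same way. A good cell contains at most $(1+\epsilon)|I|/W$ integers. Allowing for the elements discarded at the start, $\cA$ and $\cB$ have the required measures.

\smallskip
\emph{The model property.}
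Let $I\times\{r\}$ be good for $A$, let $I'\times\{s\}$ be good for $B$, and put $g=(r+s,W)$. There is an integer $k$ with $(r+s+Wk,W\Pi)=g$, since each prime $p\leq Q$ rules out at most one class of $k$ modulo $p$. By (2), there are subcells $r+Wi$ and $s+Wi'$, both as in (2), with $i+i'\equiv k\bmod\Pi$. Inside them, choose the most popular classes $r',s'\in[1,W']$ modulo $W'=4W\Pi$. We still have $(r'+s',W')=g$, because the power of $2$ in $r'+s'$ is at most that in $W$. Put
\[
d=W'/g,\qquad t=(r'+s')/g,\qquad L=N/W'\geq\sqrt N.
\]
Then $(t,d)=1$, $t\leq 2d$, and $4\Pi\mid d$. By (3) and \eqref{e:order}, $\log d\ll(\log N)^{1/4}\log\log N$. The sets
\[
U=\{m:r'+W'm\in A\cap I\},\qquad V=\{n:s'+W'n\in B\cap I'\}
\]
have at least $\frac12(\log N)^{-1/20}L\geq Q^{-1/4}L$ elements each.

Lemma~\ref{l:primes} gives at least $L^{3/2}$ pairs $a\in A\cap I$, $b\in B\cap I'$ for which $(a+b)/g$ is prime. At most $L+1$ of them have $a=b$. For any other, $a+b\leq yg$. So $u+v\leq(1+\epsilon)yg$ for all $u\in I$ and $v\in I'$, as required.
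\end{proof}

\section{Proofs of Theorems \ref{t:two} and \ref{t:one}}

We use the following case of the main theorem of Green and Walker \cite{GW}, whose proof builds on the work of Koukoulopoulos and Maynard \cite{KM}.

\begin{theorem}[Green--Walker]\label{t:GW}
Let $X,K\geq1$, and let $F,G\subset[X,2X]$ be sets of integers with $\gcd(m,n)\geq K$ for all $m\in F$ and $n\in G$. Then $|F||G|\ll X^2/K^2$.
\end{theorem}

\begin{lemma}\label{l:extremal}
Every $y$-model satisfies $|\cA||\cB|\ll y^2$. If $\cA=\cB$, then $|\cA|\leq y/2$.
\end{lemma}

\begin{proof}
We first symmetrize. Write $\Z/W\Z$ as the product of the groups $\Z/p^E\Z$, and fix one prime $p$. Valuations on $\Z/p^E\Z$ are capped at $E$. Fixing the real coordinate and the coordinates at the other primes gives a fibre $F\subset\Z/p^E\Z$ of $\cA$. Replace each nonempty fibre by the subgroup generated by $F-F$, and do the same for $\cB$. The measures do not decrease.

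The property \eqref{e:model} is preserved. Indeed, suppose fibres $F$ of $\cA$ and $F'$ of $\cB$ become the subgroups generated by $p^i$ and $p^j$. Some element of $F+F'$ has valuation at most $\min(i,j)$, while every sum from the new fibres has valuation at least $\min(i,j)$.

The new sets are closed under multiplying the coordinate at $p$ by any integer. The operation on fibres respects inclusion, so this property survives the same step at any other prime. After treating each prime in turn, the sets are closed under $(u,r)\mapsto(u,kr)$ for all $k\in\Z$. By B\'ezout's identity, \eqref{e:model} now gives
\begin{equation}\label{e:gcd}
u+v\leq y\cdot\gcd(r,s,W)\qquad\text{for all }(u,r)\in\cA,\ (v,s)\in\cB.
\end{equation}
If $\cA$ and $\cB$ were equal at the start, they remain so.

For $i\in\Z$, let $F_i$ be the set of integers $r\in(W,2W]$ such that $(u,r)\in\cA$ for some $u\in(2^i,2^{i+1}]$. Define $G_j$ from $\cB$ in the same way. By \eqref{e:gcd} and Theorem~\ref{t:GW},
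\[
|F_i||G_j|\ll\bigl(Wy2^{-\max(i,j)}\bigr)^2,
\]
the bound being trivial when $2^{\max(i,j)}\leq y$. Let $\alpha_i=2^i|F_i|/W$ and $\beta_j=2^j|G_j|/W$. Then $|\cA|\leq\sum\alpha_i$, $|\cB|\leq\sum\beta_j$, and $\alpha_i\beta_j\ll y^22^{-|i-j|}$. Choose $i_0$ so that each of the ranges $i\leq i_0$ and $i\geq i_0$ carries at least half of $\sum\alpha_i$. Then
\[
\tfrac12|\cA||\cB|\leq\sum_{i\leq i_0\leq j}\alpha_i\beta_j+\sum_{j\leq i_0\leq i}\alpha_i\beta_j\ll y^2 .
\]

Now let $\cA=\cB$, and suppose that $2|\cA|>x>y$ for some $x$. The set $\{(\pm u,r):(u,r)\in\cA\}$ has measure $2|\cA|$. The quotient of $\mathbb R\times\Z/W\Z$ by the subgroup generated by $(x,1)$ has measure $x$. So two points $(u,r)$ and $(v,s)$ of this set differ by $(kx,k)$, for some integer $k\neq0$. Then $\gcd(r,s,W)$ divides $k$, and \eqref{e:gcd} gives
\[
|k|x\leq|u|+|v|\leq y|k|,
\]
a contradiction.
\end{proof}

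\begin{proof}[Proof of Theorem~\ref{t:two}]
For bounded $N$ it is enough to note that $P(A,B)\geq2$. So let $N$ be large, and suppose that $P(A,B)\leq y=T/C$, where $C$ is a large absolute constant. Take $\epsilon=1/14$ in Proposition~\ref{p:model}. Since $\cL(N/y)\leq\log\log N$, the conditions \eqref{e:hyp} hold once $C\geq1/c$. The proposition and Lemma~\ref{l:extremal} give
\[
T^2/4\leq|\cA||\cB|\ll T^2/C^2 .
\]
This is false when $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}]
We may assume $\epsilon<1$. Suppose that $P(A,A)\leq y=(2-\epsilon)|A|$. Let $\epsilon'=\epsilon/20$, and let $c'$ be the constant that Proposition~\ref{p:model} provides for $\epsilon'$. By the lower bound on $|A|=T$,
\[
\frac yT\cL(N/y)\leq 2c\log\log N+O(1).
\]
So the hypotheses of the proposition hold for $c=\min(c',1)/3$ and large $N$. Together with Lemma~\ref{l:extremal}, it gives
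\[
(1-7\epsilon')|A|\leq\tfrac12(1+\epsilon')y=(1+\epsilon')(1-10\epsilon')|A|,
\]
which is false.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} A.~Balog and A.~S\'ark\"ozy, \emph{On sums of sequences of integers, II}, Acta Math. Hungar. \textbf{44} (1984), 169--179.

\bibitem{D} H.~Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{ET} P.~Erd\H os and P.~Tur\'an, \emph{On a problem in the elementary theory of numbers}, Amer. Math. Monthly \textbf{41} (1934), 608--611.

\bibitem{G} P.~X.~Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem{Gr} B.~Green, \emph{Roth's theorem in the primes}, Ann. of Math. \textbf{161} (2005), 1609--1636.

\bibitem{GH} B.~Green and A.~J.~Harper, \emph{Inverse questions for the large sieve}, Geom. Funct. Anal. \textbf{24} (2014), 1167--1203.

\bibitem{GW} B.~Green and A.~Walker, \emph{Extremal problems for GCDs}, Combin. Probab. Comput. \textbf{30} (2021), 922--929.

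\bibitem{GST} K.~Gy\H ory, C.~L.~Stewart and R.~Tijdeman, \emph{On prime factors of sums of integers I}, Compositio Math. \textbf{59} (1986), 81--88.

\bibitem{KM} D.~Koukoulopoulos and J.~Maynard, \emph{On the Duffin--Schaeffer conjecture}, Ann. of Math. \textbf{192} (2020), 251--307.

\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan, \emph{The large sieve}, Mathematika \textbf{20} (1973), 119--134.

\bibitem{R} I.~Z.~Ruzsa, \emph{Large prime factors of sums}, Studia Sci. Math. Hungar. \textbf{27} (1992), 463--470.

\bibitem{SS} A.~S\'ark\"ozy and C.~L.~Stewart, \emph{On divisors of sums of integers, II}, J. Reine Angew. Math. \textbf{365} (1986), 171--191.

\bibitem{T} T.~Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi \textbf{4} (2016), e8.

\bibitem{W} D.~Wolke, \emph{On the large sieve with primes}, Acta Math. Acad. Sci. Hungar. \textbf{22} (1971), 239--247.

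\end{thebibliography}

\end{document}
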